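\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{{\mathbb{R}^N_-}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dive}{div}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\finis}{\mbox{ }\hfill{\bf q.e.d.}\par\medskip}

\title{\sc A Short Proof of the Compact Embedding\\
for Maxwell's Equations\\ with Mixed Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Content}

Consider a cavity $S\subset\R^3$ whose wall consists of two pieces $\Gamma_1$ and $\Gamma_2$. A time-harmonic electromagnetic field in $S$ satisfies
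\[
 \rot \vec E+\mathrm{i}\omega\mu \vec H=\vec J,\qquad
 \rot \vec H-\mathrm{i}\omega\eps \vec E=\vec K .
\]
In the mixed problem the tangential part of $\vec E$ vanishes on $\Gamma_1$ and that of $\vec H$ on $\Gamma_2$. The Fredholm alternative for this problem rests on a compactness theorem. For $q$-forms on an $N$-dimensional Riemannian manifold, the theorem asserts that the embedding
\begin{equation}\label{emb}
 R^{q,\Gamma_1}(S)\cap\eps^{-1}D^{q,\Gamma_2}(S)\hookrightarrow L_2^q(S)
\end{equation}
is compact. The space on the left consists of the forms $E$ for which $E$, $\rot E$ and $\dive\eps E$ are square integrable, the tangential part of $E$ vanishes on $\Gamma_1$, and the normal part of $\eps E$ vanishes on $\Gamma_2$.

The compactness of (\ref{emb}) is the main theorem of Kuhn's thesis \cite[Satz 3.2]{kuhn}. He proves it for all $N$ and $q$, all admissible $\eps$, and all \emph{Z-domains}. These form a subclass of his \emph{S-domains}, in which $\partial S$ is smooth and $\Gamma_1,\Gamma_2$ have the segment property within $\partial S$. In a Z-domain the interface between $\Gamma_1$ and $\Gamma_2$ must in addition be an iterated cone near each of its points.

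We give a short proof of this theorem. It uses the formulas of Stokes and Cartan, elementary properties of convolution, and Rellich's theorem for scalar functions on a cube. The cone condition plays no part, so we obtain the result for all S-domains (Theorem \ref{main}). The interface may, for instance, be the graph of any continuous function. The same proof covers weak Lipschitz pairs (Remark \ref{lip}).

\subsection{History}

For a single boundary condition on a nonsmooth boundary, compactness was first proved by Weck \cite{weck}, by induction on the dimension. Weber \cite{weber} found a proof in $\R^3$ based on potentials and Calder\'on's extension operator. Picard \cite{picard} treated Lipschitz manifolds by transferring the problem to a model domain. Recently Lim, Sprekeler and Waurick \cite{lsw} gave a self-contained version of Picard's argument for vector fields with a single boundary condition. They prove Gaffney's inequality on a cube by Fourier series, and use Helmholtz decompositions to handle the coefficient produced by the change of variables.

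Mixed conditions in Lipschitz domains of $\R^3$ were treated by Jochmann \cite{jochmann} and by Fernandes and Gilardi \cite{fg}. Kuhn \cite{kuhn} follows \cite{weck,pww}. He expands a form on a cone in the eigenforms of the cross-section, which exist by induction, and analyses the ordinary differential equations for the coefficients. Hodge theory with mixed conditions on Lipschitz manifolds is developed in \cite{gmm}.

The simplest proofs known to us for mixed conditions and forms of arbitrary rank use $H_1$-regular potentials. Bauer, Pauly and Schomburg \cite{bps16,bps19} prove (\ref{emb}) for weak Lipschitz pairs. In \cite{bps19} they start from Picard's theorem and an extension operator of Stein type, construct regular potentials on a half-cube with a straight interface, and identify weak with strong boundary conditions. For strong Lipschitz pairs, Pauly and Schomburg \cite{ps} deduce compactness by a short abstract argument from bounded regular decompositions. There the work lies in constructing the decompositions.

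The proof below does not use the theorem for a single boundary condition. It also needs no potentials, Helmholtz decompositions, Gaffney inequality, Sobolev extension operators or eigenforms. The interface is not straightened, and weak and strong boundary conditions need not be compared.

\subsection{Approach}

Section \ref{prep} contains the definitions and two routine lemmas. In Section \ref{comp} we take a weak null sequence $(E_n)$, put $F_n:=*\ol{\eps E_n}$, and show that $\int_S E_n\wedge F_n\to0$. This statement about two sequences involves neither $\eps$ nor the metric, so it can be checked in a half-space. There we shift one factor by a vector $z$ parallel to the boundary:
\[
 c_n(z):=\int E_n(\cdot+z)\wedge F_n .
\]
The gradients of the $c_n$ are uniformly bounded on the set of shifts that separate the boundary values of the two factors (Lemma \ref{gradient}). Every smooth average of $c_n$ tends to zero (Lemma \ref{average}). The segment property provides a segment of separating shifts that ends at $z=0$. Hence $c_n(0)\to0$ (Lemma \ref{divcurl}).

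The ingredients have well-known sources. Lemma \ref{divcurl} is a boundary version of the div-curl lemma of Murat and Tartar \cite{murat,tartar}; for forms see \cite{rrt}. Pauly \cite{pauly} deduces such a version from the compact embedding, whereas we argue in the opposite direction. The link between the two statements is also noted in \cite{sw}. Kuhn uses a tangential shift along the segment to prove a density theorem \cite[Satz 2.20]{kuhn}. Smoothing tangentially and reading the normal derivative off the equation is a classical device, found in Lax and Phillips \cite{lp}. Averaging translates and comparing them by Cartan's formula underlies de Rham's regularization \cite{derham}. Straube \cite{straube} uses short flows along the boundary to prove compactness in the $\bar\partial$-Neumann problem. We have not found the present combination of these ideas in the literature.

\section{Preparation}\label{prep}

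\subsection{Notation}

Throughout, $M$ is a smooth oriented Riemannian manifold of dimension $N$, and $S\subset M$ is open with compact closure. Forms are complex valued, and forms of rank below $0$ or above $N$ are zero. The space $L_2^q(S)$ carries the scalar product $\langle E,F\rangle=\int_SE\wedge*\ol F$ and the norm $\|\cdot\|$. As in \cite{kuhn}, $\rot$ is the exterior derivative $\dd$, and $\dive=(-1)^{N(q-1)}{*\dd*}$ on $q$-forms. A measurable field $\eps$ of linear maps on $q$-forms is \emph{admissible} if it is bounded, symmetric and uniformly positive definite.

Let $U(r)$ be the open ball of radius $r$ about $0$ in $\R^N$. We write $x=(x',x_N)$ and $\Rm:=\{x_N<0\}$. We identify $\partial\Rm$ with $\R^{N-1}$ and denote its inclusion in $\R^N$ by $\iota$. For subsets $A,B\subset\R^{N-1}$ put
\[
 A-B:=\{a-b\mid a\in A,\ b\in B\}.
\]
On forms $E=\sum_IE_I\,\dd x^I$, translations, convolutions and the derivatives $\partial_j$ act on the coefficients. If $i_j$ denotes contraction with the $j$-th unit vector, Cartan's formula reads
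\begin{equation}\label{cartan}
 \partial_jE=i_j\,\dd E+\dd\, i_jE .
\end{equation}
We write $\star$ for convolution and put $\check f(x):=f(-x)$. Besides (\ref{cartan}) and Stokes' theorem for smooth forms, we use two textbook results.
\begin{enumerate}
\item[(R)] For a cube $Q\subset\R^N$, the scalar Sobolev space $H_1(Q)$ is compactly embedded in $L_2(Q)$ (Rellich).
\item[(C)] If $v$ is a distribution with compact support, then $u\mapsto u\star v=v\star u$ is sequentially continuous on distributions, and $\supp(u\star v)\subset\supp u+\supp v$ \cite[Chapter 4]{hoermander}.
\end{enumerate}

\subsection{Geometric assumptions}

Let $\Gamma_1,\Gamma_2$ be disjoint, relatively open subsets of $\partial S$ with a common relative boundary $\gamma$, such that $\partial S=\Gamma_1\cup\Gamma_2\cup\gamma$. In particular,
\begin{equation}\label{disjoint}
 \Gamma_1\cap\ol\Gamma_2=\Gamma_2\cap\ol\Gamma_1=\emptyset .
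\end{equation}
A \emph{boundary chart} about $p\in\partial S$ is a diffeomorphism $h$ from an open neighbourhood $V$ of $p$ onto $U(1)$ with
\[
 h(p)=0,\qquad h(S\cap V)=U(1)\cap\Rm,\qquad h(\partial S\cap V)=U(1)\cap\partial\Rm .
\]

\begin{definition}\label{sdomain}
{\rm(\cite[Definition 2.3]{kuhn})}
The triple $(S,\Gamma_1,\Gamma_2)$ is an S-domain if every $p\in\partial S$ has a boundary chart, and if for $p\in\gamma$ the chart can be chosen so that
\begin{equation}\label{segment}
 \big(U(\rho)\cap\ol{h(\Gamma_j\cap V)}\big)+ty\subset h(\Gamma_j\cap V)
 \qquad\text{for all }t\in(0,1),
\end{equation}
with some $j\in\{1,2\}$, $\rho\in(0,1)$ and $y\in\R^N$.
\end{definition}

Applying (\ref{segment}) to the point $0=h(p)$ shows that $y\in\R^{N-1}$. Every Z-domain is an S-domain by definition \cite[Definition 3.1]{kuhn}. We need nothing else about Z-domains.

\subsection{The spaces $R^{q,\Gamma}$ and $D^{q,\Gamma}$}

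Let $G$ be either $S\subset M$ or $\Rm\subset\R^N$. Denote by $R^q(G)$ the Hilbert space of all $E\in L_2^q(G)$ whose distributional derivative $\dd E$ lies in $L_2^{q+1}(G)$, with $\|E\|_R^2:=\|E\|^2+\|\dd E\|^2$. A \emph{test form} is a smooth form with compact support on the ambient manifold. For $E\in R^q(G)$ and a test form $\Phi$ of rank $N-q-1$ put
\[
 \beta_G(E,\Phi):=\int_G\big(\dd E\wedge\Phi+(-1)^qE\wedge\dd\Phi\big).
\]
It is convenient to record the set on which the boundary values of $E$ are allowed to be nonzero. For compact $A\subset\partial G$ we therefore define the closed subspace
\[
 R^q(G;A):=\{E\in R^q(G)\mid \beta_G(E,\Phi)=0\text{ whenever }\supp\Phi\cap A=\emptyset\}.
\]
It is invariant under complex conjugation. The spaces in (\ref{emb}) are
\begin{equation}\label{spaces}
\begin{aligned}
 R^{q,\Gamma_1}(S)&:=R^q(S;\ol\Gamma_2),\\
 D^{q,\Gamma_2}(S)&:=\{E\in L_2^q(S)\mid *E\in R^{N-q}(S;\ol\Gamma_1)\}.
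\end{aligned}
\end{equation}
These are the weak definitions of \cite[Section 2.5]{kuhn}, with the scalar products written as integrals of wedge products.

\begin{lemma}\label{local}
Let $h$ be a diffeomorphism from an open set $V\subset M$ onto a ball in $\R^N$ with $h(S\cap V)=h(V)\cap\Rm$. Let $\xi$ be a smooth function with compact support in $V$. Let $\Lambda E$ be the form $(h^{-1})^*(\xi E)$, extended by zero to $\Rm$. Then, for every compact $A\subset\partial S$, the map
\[
 \Lambda:R^q(S;A)\to R^q\big(\Rm;h(A\cap\supp\xi)\big)
\]
is well defined and bounded.
\end{lemma}

\pf The product rule and $\dd(h^{-1})^*=(h^{-1})^*\dd$ show that $\Lambda$ is bounded from $R^q(S)$ to $R^q(\Rm)$. Together with a change of variables they give
\[
 \beta_{\Rm}(\Lambda E,\Phi)=\pm\beta_S(E,\xi\,h^*\Phi),
\]
where the sign is the orientation of $h$. If $\supp\Phi$ does not meet $h(A\cap\supp\xi)$, then $\xi\,h^*\Phi$ is a test form whose support does not meet $A$, and the right side vanishes.
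\finis

\subsection{Approximation in the half-space}

\begin{lemma}\label{trace}
Let $E\in R^q(\Rm;A)$ have bounded support. Then there are test forms $E^k$ on $\R^N$ with $E^k\to E$ in $R^q(\Rm)$, such that the coefficients of $\iota^*E^k$ converge, as distributions on $\R^{N-1}$, to distributions supported in $A$.
\end{lemma}

\pf Extend $E$ and $\dd E$ by zero. Put $E^k:=\eta_k\star E$, where $\eta_k(x)=k^N\eta(kx)$ and $\eta$ is a mollifier with compact support in $\{x_N>0\}$. For $x\in\Rm$ the function $\eta_k(x-\cdot)$ has compact support in $\Rm$. Hence $\dd E^k=\eta_k\star\dd E$ in $\Rm$, and $E^k\to E$ in $R^q(\Rm)$. By Stokes' theorem,
\[
 \int_{\partial\Rm}\iota^*E^k\wedge\iota^*\Phi=\beta_{\Rm}(E^k,\Phi)\longrightarrow\beta_{\Rm}(E,\Phi).
\]
Take $\Phi=\varphi(x')\chi(x_N)\,\dd x^J$, where $N\notin J$ and $\varphi,\chi$ are test functions with $\chi(0)=1$. Up to sign, the left side is then the integral of $\varphi$ against a coefficient of $\iota^*E^k$, and every coefficient occurs for some $J$. For fixed $\chi$ the limit is a distribution in $\varphi$. It vanishes when $\supp\varphi\cap A=\emptyset$.
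\finis

\section{The compact embedding}\label{comp}

\begin{theorem}\label{main}
Let $(S,\Gamma_1,\Gamma_2)$ be an S-domain, for example a Z-domain. Then for every $q$ and every admissible $\eps$ the embedding
\[
 X:=R^{q,\Gamma_1}(S)\cap\eps^{-1}D^{q,\Gamma_2}(S)\hookrightarrow L_2^q(S)
\]
is compact, where $\|E\|_X^2:=\|E\|^2+\|\rot E\|^2+\|\dive\eps E\|^2$.
\end{theorem}

We first work in the half-space. For square integrable forms $E,F$ on $\Rm$ whose ranks add up to $N$, put
\[
 [E,F](z):=\int_{\Rm}E(\cdot+z)\wedge F,\qquad z\in\R^{N-1}.
\]
This function is bounded by $\|E\|\,\|F\|$. It is continuous because translation is continuous in $L_2$.

\begin{lemma}\label{gradient}
Let $E\in R^q(\Rm;A)$ and $F\in R^{N-q}(\Rm;B)$ have bounded supports. Then $[E,F]$ is continuously differentiable outside the compact set $A-B$, and there
\[
 \big|\partial_j[E,F]\big|\le\|E\|_R\,\|F\|_R,\qquad j=1,\dots,N-1 .
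\]
\end{lemma}

\pf Let $E^k$ and $F^l$ be the approximations from Lemma \ref{trace}. Differentiate under the integral, insert (\ref{cartan}), and apply Stokes' theorem to the form $i_jE^k(\cdot+z)\wedge F^l$. This gives
\[
 \partial_j[E^k,F^l]=[i_j\dd E^k,F^l]+(-1)^q[i_jE^k,\dd F^l]+b^{kl},
\]
where
\[
 b^{kl}(z)=\int_{\partial\Rm}(i_j\iota^*E^k)(\cdot+z)\wedge\iota^*F^l .
\]
Here we used $\iota^*i_j=i_j\iota^*$, which holds because $j<N$. Thus $b^{kl}$ is a finite sum of terms
\[
 \pm\int_{\R^{N-1}}e^k(x'+z)f^l(x')\,\dd x'=\pm(e^k\star\check f^l)(z),
\]
with coefficients $e^k$ of $\iota^*E^k$ and $f^l$ of $\iota^*F^l$.

Let first $k\to\infty$ and then $l\to\infty$. The three brackets converge uniformly. By Lemma \ref{trace}, $e^k\to e$ and $f^l\to f$ as distributions, with $\supp e\subset A$ and $\supp f\subset B$. By (C), the iterated limit of $e^k\star\check f^l$ is $e\star\check f$, which is supported in $A-B$. Outside $A-B$ we therefore have, in the sense of distributions,
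\[
 \partial_j[E,F]=[i_j\dd E,F]+(-1)^q[i_jE,\dd F].
\]
The right side is continuous, so the derivative is a classical one. Its modulus is at most $\|\dd E\|\,\|F\|+\|E\|\,\|\dd F\|\le\|E\|_R\|F\|_R$.
\finis

The next lemma requires no boundary conditions.

\begin{lemma}\label{average}
Let $E_n\rightharpoonup0$ in $R^q(\Rm)$ and $F_n\rightharpoonup0$ in $R^{N-q}(\Rm)$, with all supports in one bounded set. Then for every test function $\varphi$ on $\R^{N-1}$
\[
 \int_{\R^{N-1}}\varphi(z)\,[E_n,F_n](z)\,\dd z\longrightarrow0 .
\]
\end{lemma}

\pf In this proof $\star$ denotes convolution in $x'$ only. The integral is a finite sum, with signs, of terms
\begin{equation}\label{term}
 \int_{\Rm}(\check\varphi\star E_{n,I})\,F_{n,I'}\,\dd x
 =\int_{\Rm}E_{n,I}\,(\varphi\star F_{n,I'})\,\dd x,
\end{equation}
where $I'$ is the complement of $I$ in $\{1,\dots,N\}$. One of $I$ and $I'$ does not contain $N$. Since the convolution may be placed on either factor, we may assume by symmetry that $N\notin I$. The coordinate formula for $\dd$ then gives
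\[
 \partial_NE_{n,I}=\pm(\dd E_n)_{I\cup\{N\}}
 +\sum_{j\in I}\pm\,\partial_jE_{n,(I\cup\{N\})\setminus\{j\}}\qquad\text{in }\Rm,
\]
and all derivatives in the sum are tangential. Tangential derivatives can be moved onto $\check\varphi$. So $u_n:=\check\varphi\star E_{n,I}$ and all its first derivatives, including $\partial_Nu_n$, are bounded in $L_2(\Rm)$ by Young's inequality. The $u_n$ vanish outside a fixed cube $Q\subset\Rm$ and tend weakly to zero in $L_2$. By (R) they tend to zero in norm. Since $(F_{n,I'})$ is bounded in $L_2$, the term (\ref{term}) tends to zero.
\finis

\begin{lemma}\label{divcurl}
Let $E_n\rightharpoonup0$ in $R^q(\Rm;A)$ and $F_n\rightharpoonup0$ in $R^{N-q}(\Rm;B)$, with all supports in one bounded set. Suppose that some $v\in\R^{N-1}$ satisfies
\begin{equation}\label{separate}
 tv\notin A-B\qquad\text{for all }t\in(0,1).
\end{equation}
Then $\int_{\Rm}E_n\wedge F_n\to0$.
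\end{lemma}

\pf Put $c_n:=[E_n,F_n]$. We must show that $c_n(0)\to0$. If $N=1$, then $\R^{N-1}$ is a point, and this is Lemma \ref{average} with $\varphi=1$.

Let $N\ge2$. By Lemma \ref{gradient}, $|\nabla c_n|\le C$ on the open set $\Omega:=\R^{N-1}\setminus(A-B)$, with $C$ independent of $n$. Fix $t\in(0,1)$ and choose a ball in $\Omega$ with centre $tv$ and radius at most $t$. For $z$ in this ball, the polygon from $0$ via $tv$ to $z$ lies in $\Omega$, except possibly for its initial point. Since $c_n$ is continuous at $0$,
\[
 |c_n(z)-c_n(0)|\le Ct(|v|+1).
\]
Integrate against a test function $\varphi\ge0$ supported in the ball with $\int\varphi=1$. This yields
\[
 |c_n(0)|\le\Big|\int\varphi\,c_n\,\dd z\Big|+Ct(|v|+1).
\]
By Lemma \ref{average}, $\limsup_n|c_n(0)|\le Ct(|v|+1)$. Now let $t\to0$.
\finis

\noindent{\bf Proof} of Theorem \ref{main}.
Since $X$ is a Hilbert space, it suffices to show that $E_n\rightharpoonup0$ in $X$ implies $\|E_n\|\to0$. Put $F_n:=*\ol{\eps E_n}$. By (\ref{spaces}),
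\[
 E_n\rightharpoonup0\ \text{ in }R^q(S;\ol\Gamma_2),\qquad
 F_n\rightharpoonup0\ \text{ in }R^{N-q}(S;\ol\Gamma_1).
\]
For each $p\in\ol S$ choose a chart $(V,h)$ and an open neighbourhood $V'\subset V$ of $p$ as follows.
\begin{enumerate}
\item[i)] If $p\in S$, let $h$ map $V\subset S$ onto a ball in $\Rm$, and put $V':=V$.
\item[ii)] If $p\in\Gamma_j$, take a boundary chart and put $V':=V\setminus\ol\Gamma_{3-j}$.
\item[iii)] If $p\in\gamma$, take a boundary chart with (\ref{segment}) and put $V':=h^{-1}(U(\rho))$.
\end{enumerate}
Since $\ol S$ is compact, there are smooth real functions $\xi_1,\dots,\xi_m$, each with compact support in one of the sets $V'$, such that $\sum_k\xi_k^2=1$ on $\ol S$. With a constant $\kappa>0$ that depends only on $\eps$,
\begin{equation}\label{energy}
 \kappa\|E_n\|^2\le\langle E_n,\eps E_n\rangle=\sum_{k=1}^m\int_S\xi_kE_n\wedge\xi_kF_n .
\end{equation}
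Fix $\xi=\xi_k$ and the corresponding chart. In the notation of Lemma \ref{local}, the $k$-th term equals $\pm\int_{\Rm}\Lambda E_n\wedge\Lambda F_n$. By that lemma, $\Lambda E_n\rightharpoonup0$ in $R^q(\Rm;A)$ and $\Lambda F_n\rightharpoonup0$ in $R^{N-q}(\Rm;B)$, where
\[
 A:=h(\ol\Gamma_2\cap\supp\xi),\qquad B:=h(\ol\Gamma_1\cap\supp\xi).
\]
All these forms are supported in $h(\supp\xi)$.

It remains to check (\ref{separate}). In cases i) and ii) at least one of $A$, $B$ is empty. Then $A-B$ is empty and $v=0$ will do. In case iii) with $j=1$, condition (\ref{segment}) gives $B+ty\subset h(\Gamma_1\cap V)$. This set does not meet $A$, by (\ref{disjoint}), so we take $v=y$. With $j=2$ we find in the same way that $A+ty$ does not meet $B$, and we take $v=-y$. By Lemma \ref{divcurl}, every term on the right of (\ref{energy}) tends to zero.
\finis

We close with two remarks on the scope of the argument. Neither is needed for Theorem \ref{main}.

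\begin{remark}\label{lip}\rm
The theorem remains true if the charts in Definition \ref{sdomain} are only bi-Lipschitz. Their smoothness was used only in Lemma \ref{local} and in the change of variables after (\ref{energy}). For bi-Lipschitz maps between open sets one has the following standard facts \cite{gks,picard}. The pullback is bounded on $L_2$, and it commutes with $\dd$ on forms with $E,\dd E\in L_2$. On a connected set it preserves integrals of $N$-forms up to a fixed sign.

Now $E\in R^q(G;A)$ means precisely that, outside $A$, the exterior derivative of the zero extension of $E$ is the zero extension of $\dd E$. Applying the facts above to the zero extension of $\xi E$ on $V\setminus(A\cap\supp\xi)$ therefore gives Lemma \ref{local} again.

A weak Lipschitz pair has, about each point of $\gamma$, a bi-Lipschitz chart in which $\Gamma_1$ is $\{x_N=0,\ x_1<0\}$. Then (\ref{segment}) holds with $\rho=1/2$ and $y=(-1/2,0,\dots,0)$. So we also recover the compactness theorems of \cite{bps16,bps19}.
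\end{remark}

\begin{remark}\rm
Let $S\subset\R^3$ be smooth and bounded, and let it coincide with $\R^3_-$ near the origin. Let $\Gamma_1$ be given there by $x_3=0$, $x_1>|x_2|^{1/2}$, and let $\gamma$ be smooth away from the origin. This is an S-domain, so Theorem \ref{main} applies. The set $\Gamma_1$ has surface density zero at the origin, so no bi-Lipschitz chart turns it into a nonempty open cone in $\R^2$. Hence the example is neither a Z-domain nor a weak Lipschitz pair.
\end{remark}

\end{document}
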